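\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}

\title{\LARGE\bf Velocity-free Attitude Stabilization with Arbitrary Positive Gains, or with Two Single-Axis Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known stability results for velocity-free attitude control from inertial vectors require two complete vector measurements, and those for the smooth controller of Tayebi, Roberts and Benallegue also restrict its gains. We prove that this controller is almost globally stabilizing for all positive gains. For two vectors we settle all nonnegative gains: damping from only one of them works for every inertia, unless the vectors are orthogonal. We then reduce the measurements to their minimum. One arbitrary component of each of two non-collinear vectors suffices for almost global finite-time stabilization by a switching controller, with unknown inertia and arbitrarily small torque. Global stabilization is possible exactly when no other attitude gives the same readings as the target. Under noise and disturbances of size $\delta$, the best achievable error has order $\sqrt\delta$ with two such sensors, and order $\delta$ with three in general position.
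\end{abstract}

\section{Introduction}
A rigid body can be brought to rest at a prescribed orientation without a gyroscope, because a passive auxiliary system driven by the attitude can supply the damping \cite{LW,T08}. However, the attitude is not measured either, and the usual filters that estimate it need a gyroscope. Tayebi, Roberts and Benallegue \cite{TRB} resolved this difficulty with a smooth, bounded, inertia-independent controller acting directly on body-frame measurements of known inertial vectors. Their main theorem asserts almost global asymptotic stability under two hypotheses: two non-collinear vectors are measured in full, and the smallest eigenvalues of two gain matrices, $W_\gamma$ and $W_\rho$, exceed certain thresholds.

Later work replaced the thresholds by genericity conditions. Benziane \textit{et al.} \cite{BBCT} treated a variant with linear filters, assuming that $W_\rho$ has simple eigenvalues. Afshari, Boughellaba and Tayebi \cite{ABT} extended the original scheme to networks, assuming that both matrices have simple eigenvalues. Berkane and Tayebi \cite{BT} obtained global stability by hybrid feedback. All these schemes use at least two complete vectors.

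Fewer measurements have been studied mainly for estimation. With a gyroscope and persistent excitation, two scalar measurements give local convergence \cite{M1} and three give almost global convergence \cite{M2}. Magnis and Petit \cite{MP} estimated the angular velocity from one complete vector when the inertia is known, and suggested that the inertia could be estimated too. Extremum seeking \cite{SK} controls the attitude from a scalar signal, but requires the target to be an extremum of that signal and yields practical stability.

This paper improves both hypotheses of the theorem in \cite{TRB}. Theorem \ref{th1} keeps the controller and removes the thresholds, with no genericity condition. Repeated eigenvalues are a real obstacle here, since they can create undamped periodic motions. The same theorem determines exactly when one of two vectors suffices for damping. Theorem \ref{th2} allows any controller and characterizes the sets of single-axis sensors that permit almost global or global stabilization. Two scalar measurements suffice, instead of six, and one does not. Theorem \ref{th3} gives the optimal order of the error caused by noise.

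Several ideas are borrowed. The Lyapunov function is that of \cite{TRB}, the way we find an unstable eigenvalue follows \cite{ABT}, and our volume argument is in the spirit of \cite{Rantzer}. Alternating observation with steering is a classical device \cite{Sontag,Coron,ST}, as are inputs that distinguish all distinguishable states \cite{Sussmann}.

\section{Attitude representation and equations of motion}
Let $R\in SO(3)$ be the attitude and $\omega\in\RR^3$ the angular velocity in the body frame. Write $S(x)y=x\times y$, and let $e_1,e_2,e_3$ be the standard basis. The rotation angle $\vartheta(R)\in[0,\pi]$ is the distance from $R$ to $I$ in a bi-invariant metric. The motion obeys
\begin{equation}\label{body}
\dot R=RS(\omega),\qquad J\dot\omega=J\omega\times\omega+\tau,
\end{equation}
where $\tau$ is the torque and $J=J^T>0$ is the inertia matrix. In terms of $p=J\omega$ and $K=J^{-1}$,
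\begin{equation}\label{mom}
\dot R=RS(Kp),\qquad \dot p=p\times Kp+\tau .
\end{equation}
Thus $\|p\|$ changes at rate at most $\|\tau\|$, and bounded torques give solutions for all times. We denote by $\Theta$ the manifold of triples $\theta=(R,p,K)$ with $K=K^T>0$.

\section{Problem statement}
Let $r_1,\dots,r_n$ be known constant unit vectors in the inertial frame, possibly repeated. Put $b_i=R^Tr_i$, so that $\dot b_i=b_i\times\omega$. The following condition is imposed only where stated.

\begin{assumption}\label{as}
The vectors $r_i$ do not all lie on one line.
\end{assumption}

The controller knows none of $R$, $\omega$, $J$. In Section \ref{secB} it receives the vectors $b_i$. In Sections \ref{secC} and \ref{secD} it receives only the single-axis readings
\begin{equation}\label{out}
y=h(R),\qquad h_i(R)=a_i^TR^Tr_i,\quad i=1,\dots,n,
\end{equation}
where the $a_i$ are known unit vectors fixed in the body. A three-axis sensor corresponds to listing one vector three times. Set
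\[
y^*=h(I),\qquad \mathcal G=\{Q\in SO(3): Qr_i=r_i\ \text{for all } i\},\qquad \mathcal A=\mathcal G\times\{0\}.
\]
Under Assumption \ref{as}, $\mathcal A$ is the target $(R,\omega)=(I,0)$. Otherwise it consists of the rest states with $b_1=r_1$.

A \emph{controller} for (\ref{out}) is any deterministic causal rule producing $\tau$ from $y$ for which the closed loop has unique solutions on $[0,\infty)$. Its memory is initialized independently of the body, and stability then refers to $(R,\omega)$. Since continuous time-invariant feedback cannot be globally stabilizing \cite{BB}, we use the following notion.

\begin{definition}
An equilibrium, or a compact set of equilibria, is almost globally asymptotically stable (AGAS) if it is Lyapunov stable and attracts all initial states outside a closed set of measure zero.
\end{definition}

This implies the definition in \cite{TRB}, which asks for convergence from an open dense set. Neither definition includes attraction of a whole neighborhood, so we state that property separately when it holds.

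\section{Main results}
\subsection{Preliminary results}
For gains $\gamma_i\ge0$ define
\[
M_\gamma=\sum_i\gamma_ir_ir_i^T,\qquad W_\gamma=(\tr M_\gamma)I-M_\gamma,\qquad U_\gamma(R)=\tr\big(M_\gamma(I-R)\big),
\]
and define $M_\rho,W_\rho,U_\rho$ in the same way from gains $\rho_i\ge0$. Since $x^TW_\gamma x=\sum_i\gamma_i\|r_i\times x\|^2$, positive gains and Assumption \ref{as} give $W_\gamma>0$. The first two lemmas serve Theorem \ref{th1}.

\begin{lem}\label{crit}
Let $W_\gamma>0$. The components of the critical set of $U_\gamma$ are $\{I\}$ and, for each eigenvalue $w$ of $W_\gamma$, the set of half-turns about axes in its eigenspace, on which $U_\gamma=2w$. The kernel of the Hessian is the tangent space of the component. The Hessian is positive definite at $I$ and has a negative eigenvalue at every other critical point. The same holds for $U_\rho$ if $W_\rho>0$.
\end{lem}
\begin{IEEEproof}
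In terms of the unit quaternion $(q_0,q)$ of $R$, one has $U_\gamma=2q^TW_\gamma q$, as in \cite{TRB}. This is the restriction to the unit sphere of the quadratic form $\operatorname{diag}(0,2W_\gamma)$. Its critical points are the unit eigenvectors. At one with eigenvalue $\lambda$, the Hessian eigenvalues are positive multiples of $\lambda'-\lambda$, where $\lambda'$ runs through the other three eigenvalues with multiplicity.
\end{IEEEproof}

A point $x$ of a manifold $E$ of equilibria is \emph{normally hyperbolic} if the linearization at $x$, acting on the quotient by $T_xE$, has no eigenvalue on the imaginary axis. The next lemma combines standard arguments (see \cite{Aulbach,Shub}).

\begin{lem}\label{saddle}
Let $E$ be a compact manifold of equilibria of a smooth complete vector field. Suppose that all but finitely many points of $E$ are normally hyperbolic, and that the linearization at every point of $E$ has an eigenvalue with positive real part. Then the initial states whose trajectories approach $E$ form a null set.
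\end{lem}
\begin{IEEEproof}
We first show that each such trajectory converges. Its limit set is connected, so it is a single point or contains a normally hyperbolic point $x$. Near such an $x$ take coordinates $(v,w)$ with $E=\{w=0\}$. Then $\|\dot v\|+\|\dot w\|\le C\|w\|$ and $\|\dot w-Lw\|\le\epsilon\|w\|$, where $L$ is hyperbolic and $\epsilon$ is small if the neighborhood is small. Suppose the trajectory stays in this neighborhood during $[t_1,t_2]$. Variation of constants, forward on the stable subspace of $L$ and backward on the unstable one, gives
\[
\int_{t_1}^{t_2}\|w\|\,dt\le C_L\Big(\|w(t_1)\|+\|w(t_2)\|+\epsilon\int_{t_1}^{t_2}\|w\|\,dt\Big).
\]
Take $C_L\epsilon<1/2$. Since the trajectory approaches $E$, the length of this arc tends to zero as $t_1\to\infty$, uniformly in $t_2$. As $x$ is a limit point, the trajectory converges to $x$.

By the center-stable manifold theorem \cite[Theorem III.7]{Shub} for the time-one map, each point of $E$ has a neighborhood such that the states remaining in it forever lie in a $C^1$ disc of positive codimension. Cover $E$ by finitely many such neighborhoods. Every trajectory converging to a point of $E$ lies in one of the discs at some integer time. The flow maps are diffeomorphisms, so these trajectories start in a countable union of null sets.
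\end{IEEEproof}

The remaining lemmas serve Theorems \ref{th2} and \ref{th3}. Fix a torque bound $\bar\tau>0$ and a time $T>0$. Choose 39 rationally independent frequencies $\nu_{jk}$, for instance square roots of distinct primes, and define the probing torque
\begin{equation}\label{probe}
u_j(t)=\frac{\bar\tau}{39}\sum_{k=1}^{13}\sin(\nu_{jk}t),\qquad j=1,2,3.
\end{equation}
It satisfies $\|u\|\le\bar\tau$. For $\alpha\in(0,1]$, let $Y_\alpha(\theta)\in C([0,T],\RR^n)$ be the output (\ref{out}) of (\ref{mom}) with initial data $\theta$ and $\tau=\alpha u$. Below, vector fields act on polynomials as derivations.

\begin{lem}\label{ideal}
Let $z(t)$, $t\in[0,T]$, take values in $SO(3)^2\times\RR^6$ or $SO(3)\times\RR^9$ and solve $\dot z=f_0(z)+\alpha\sum_{j=1}^3u_jf_j(z)$, where $\alpha\neq0$ and the $f_j$ are polynomial. Then the ideal $\mathfrak p$ of polynomials vanishing along $z(t)$ is invariant under $f_0,\dots,f_3$.
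\end{lem}
\begin{IEEEproof}
For $F\in\mathfrak p$, differentiation gives
\begin{equation}\label{diff}
(f_0F)(z)+\alpha\sum_ju_j\,(f_jF)(z)\equiv0 .
\end{equation}
Suppose $f_1F\notin\mathfrak p$. Within the field of quotients of complex-valued analytic functions of $t$, let $\mathbb L$ be generated over $\mathbb C$ by the entries of $z$ and the 26 functions $\exp(\mathrm i\nu_{jk}t)$ with $j=2,3$. Since $z$ lies in an algebraic variety of dimension 12, the transcendence degree of $\mathbb L$ is at most 38.

By (\ref{diff}), $u_1\in\mathbb L$. Hence the entries of $\dot z$ are in $\mathbb L$, and $\mathbb L$ is closed under differentiation. Applying constant-coefficient differential operators to $u_1$ isolates each $\exp(\mathrm i\nu_{1k}t)$, so $\mathbb L$ contains all 39 exponentials. These are algebraically independent, because distinct monomials in them have distinct frequencies. This contradiction gives $f_1F\in\mathfrak p$. The same argument applies to $f_2$ and $f_3$, and (\ref{diff}) then gives $f_0F\in\mathfrak p$.
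\end{IEEEproof}

The next lemma shows that even one single-axis sensor determines the inertia and the angular velocity, whatever the initial motion.

\begin{lem}\label{ident}
Let $n\ge1$ and $\alpha\in(0,1]$. Then $Y_\alpha(R,p,K)=Y_\alpha(R',p',K')$ if and only if $K'=K$, $p'=p$ and $R'=QR$ for some $Q\in\mathcal G$.
\end{lem}
\begin{IEEEproof}
Left multiplication by $Q\in\mathcal G$ preserves (\ref{mom}) and (\ref{out}), which proves sufficiency. Conversely, apply Lemma \ref{ideal} to the pair of motions $z=(R,R',p,p')$. The ideal $\mathfrak p$ is invariant under the drift $f_0$ and under $D_v=v^T(\partial_p+\partial_{p'})$ for all $v\in\RR^3$.

Let $\mathfrak q$ consist of the elements of $\mathfrak p$ that depend only on $(R,R')$, and let $Z\subset SO(3)^2$ be its zero set. It contains $(R(t),R'(t))$, and $h(R)=h(R')$ on $Z$. For $F\in\mathfrak q$, the polynomial $D_vf_0F$ is the derivative of $F$ along the left-invariant field $(RS(Kv),R'S(K'v))$, so it belongs to $\mathfrak q$. By analyticity the flow of this field preserves $Z$. The right translations preserving $Z$ form a closed subgroup of $SO(3)^2$. Its Lie algebra $\mathfrak h\subset\RR^3\oplus\RR^3$ therefore contains every $(Kv,K'v)$.

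Since $\mathfrak h$ projects onto the first factor, $\{w:(w,0)\in\mathfrak h\}$ is an ideal of the simple Lie algebra $(\RR^3,\times)$. If it were $\RR^3$, then $h(Rg)=h(R')$ for all $g\in SO(3)$, whereas $h$ is not constant. So it is zero and $\dim\mathfrak h\le3$. Thus $\mathfrak h$ is the graph of $O=K'K^{-1}$. The invertible map $O$ preserves cross products, so it is a rotation. Then $K'^2=(OK)^TOK=K^2$, and positive definiteness gives $K'=K$.

It follows that $Z$ is invariant under $(R,R')\mapsto(Rg,R'g)$. Hence $a_i^Tg^T(R-R')^Tr_i=0$ for all $g$, and $R'(t)^Tr_i=R(t)^Tr_i$ for all $i$ and $t$. In other words, $R'R^T\in\mathcal G$.

Put $b=R^Tr_1$. Differentiating $R'^Tr_1=b$ shows that $K(p'-p)=\sigma b$ for an analytic scalar function $\sigma$, so the entries of $F=b\times K(p'-p)$ lie in $\mathfrak p$. Along the motion, for every $w\in\RR^3$,
\begin{align*}
0=D_{Jw}f_0F&=\sigma\big[(b\times w)\times b+b\times K(Jw\times b+Jb\times w)\big]\\
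&=\sigma\,b\times K(w\times Lb),\qquad L:=(\tr J)I-2J .
\end{align*}
Here we used $J(w\times b)+Jw\times b+w\times Jb=(\tr J)\,w\times b$. If $Lb\ne0$, the vectors $K(w\times Lb)$ span a plane and cannot all be parallel to $b$. Thus $\sigma Lb\equiv0$. If $\sigma\not\equiv0$, analyticity puts the entries of $LR^Tr_1$ in $\mathfrak q$. The invariance of $Z$ then gives $L=0$, although $\tr L=\tr J>0$. Hence $p'=p$.
\end{IEEEproof}

\begin{lem}\label{lip}
Under Assumption \ref{as}, for every compact $\mathcal K\subset\Theta$ there is $C$ such that $\|\theta-\theta'\|\le C\|Y_1(\theta)-Y_1(\theta')\|_\infty$ for all $\theta,\theta'\in\mathcal K$.
\end{lem}
\begin{IEEEproof}
The map $Y_1$ is smooth, and injective by Lemma \ref{ident}. If the bound failed, a sequence of pairs violating it would converge to a single point, and their normalized differences would accumulate at a nonzero tangent vector in the kernel of $dY_1$. So it suffices to show that this kernel is zero.

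Consider a variation $(S(x)R,\,p_1,\,\Delta)$ of a solution $(R,p,K)$, with $\Delta=\Delta^T$, whose output variation vanishes:
\begin{gather*}
\dot x=R(Kp_1+\Delta p),\qquad \dot p_1=p_1\times Kp+p\times(Kp_1+\Delta p),\\
x^T(Ra_i\times r_i)\equiv0\quad\text{for all }i.
\end{gather*}
Apply Lemma \ref{ideal} to $(R,p,x,p_1)$. Let $Z\subset SE(3)$ be the zero set of the elements of $\mathfrak p$ that depend only on $(R,x)$. As in Lemma \ref{ident}, $Z$ is preserved by the left-invariant fields $(RS(Kv),R\Delta v)$. So the Lie algebra $\mathfrak h$ of its stabilizer contains every $(w,\Delta Jw)$.

The pure translations in $\mathfrak h$ form a rotation-invariant subspace. This subspace is not $\RR^3$, since otherwise $Z=SE(3)$, on which $x^T(Ra_1\times r_1)$ does not vanish identically. It is therefore zero, and $\mathfrak h$ is the graph of $D=\Delta J$. Closure under brackets reads $D(w\times w')=Dw\times w'+w\times Dw'$. Equivalently, $D=(\tr D)I-D^T$, so $D$ is skew-symmetric. Thus $\Delta J+J\Delta=0$, and $J>0$ forces $\Delta=0$.

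Now $Z$ is invariant under $(R,x)\mapsto(Rg,x)$, so $x(t)$ is parallel to every $r_i$. By Assumption \ref{as}, $x\equiv0$, and the equation for $\dot x$ gives $p_1\equiv0$.
\end{IEEEproof}

\begin{lem}\label{steer}
For each $\theta=(R,p,K)$ there is an open-loop torque with $\|\tau\|\le\bar\tau$ that steers (\ref{mom}) to $(I,0)$ in time at most $\|p\|/\bar\tau+8\sqrt{\|J\|/\bar\tau}$. For fixed $J$, the whole maneuver tends uniformly to $(I,0)$ as $(R,p)\to(I,0)$.
\end{lem}
\begin{IEEEproof}
First use the torque generated by $\tau=-\bar\tau p/\|p\|$. It decreases $\|p\|$ at rate $\bar\tau$ and stops the body at some attitude $\exp(\phi_0S(k))$, with $\|k\|=1$ and $0\le\phi_0\le\pi$. Then follow $R=\exp(\phi S(k))$ from $\phi_0$ to $0$, with $\ddot\phi=-c$ during the first half and $\ddot\phi=c$ during the second, where $c=\bar\tau/(5\|J\|)$. Since $\dot\phi^2\le c\phi_0$, the required torque $\ddot\phi Jk+\dot\phi^2k\times Jk$ has norm at most $(1+\pi)c\|J\|<\bar\tau$. This turn lasts $2\sqrt{\phi_0/c}\le8\sqrt{\|J\|/\bar\tau}$. Finally, $\phi_0\to0$ as $(R,p)\to(I,0)$, which gives the last claim.
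\end{IEEEproof}

\subsection{Stabilization from vector measurements with arbitrary gains}\label{secB}
The controller of \cite{TRB}, written with an auxiliary state $\hat R\in SO(3)$ and $\hat b_i=\hat R^Tr_i$, is
\begin{equation}\label{law}
\begin{gathered}
\tau=z_\gamma+z_\rho,\qquad \dot{\hat R}=-\hat RS(z_\gamma),\\
z_\gamma=\sum_i\gamma_i\,\hat b_i\times b_i,\qquad z_\rho=\sum_i\rho_i\,r_i\times b_i .
\end{gathered}
\end{equation}
Taking unit vectors $r_i$ loses nothing, since their lengths can be absorbed in the gains. If $\gamma_1$ is the only nonzero $\gamma_i$, the auxiliary state reduces to the unit vector $\hat b_1$, with $\dot{\hat b}_1=z_\gamma\times\hat b_1$.

\begin{theorem}\label{th1}
Consider (\ref{body}) under (\ref{law}), with Assumption \ref{as} and any $J=J^T>0$.
\begin{itemize}
\item[1)] For all positive gains, $(\hat R,R,\omega)=(I,I,0)$ is locally exponentially stable and AGAS.
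\item[2)] Let $n=2$, $\gamma_2=0$ and $\gamma_1,\rho_1,\rho_2>0$. Then $(\hat b_1,R,\omega)=(r_1,I,0)$ is locally asymptotically stable and AGAS, unless
\begin{equation}\label{exc}
r_1^Tr_2=0\quad\text{and}\quad r_1\times Jr_1=0 .
\end{equation}
If (\ref{exc}) holds, it is not locally asymptotically stable.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Put $\tilde R=R\hat R^T$, so that $U_\gamma(\tilde R)=\sum_i\gamma_i(1-\hat b_i^Tb_i)$. The body-frame gradients of this function with respect to $\hat R$ and $R$ are $z_\gamma$ and $-z_\gamma$, and the gradient of $U_\rho(R)$ is $-z_\rho$. Hence
\begin{equation}\label{V}
V=U_\gamma(\tilde R)+U_\rho(R)+\tfrac12\omega^TJ\omega\qquad\text{satisfies}\qquad\dot V=-\|z_\gamma\|^2 .
\end{equation}
In both cases $V$ is proper and vanishes only at the desired equilibrium, which is therefore stable. Moreover $\int_0^\infty\|z_\gamma\|^2dt<\infty$. By LaSalle's theorem, solutions contained in a limit set have $z_\gamma\equiv0$ and a constant auxiliary state.

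\emph{Step 1: limit sets in case 1).} The rotation $\tilde R(t)$ approaches one component $\mathcal C$ of the critical set of $U_\gamma$. If $\mathcal C$ is a point, then $\tilde R$ and $\hat R$ are constant along solutions in the limit set, which thus consists of equilibria. If $\dim\mathcal C>0$, this conclusion can fail (see Section \ref{secEx}). We show that this second alternative occurs only for a null set of initial states.

Give $SO(3)^2\times\RR^3$ the product of the Haar and Lebesgue measures. The equations for $R$ and $\omega$ contribute nothing to the divergence of the closed-loop field $f$. The equation for $\hat R$ gives
\[
\operatorname{div}f=-\sum_i\gamma_i\sum_{j=1}^3e_j^T\big((\hat b_i\times e_j)\times b_i\big)=-2\sum_i\gamma_i\hat b_i^Tb_i=2\big(U_\gamma(\tilde R)-\tr M_\gamma\big).
\]
The component $\mathcal C$ corresponds to an eigenvalue $w=\tr M_\gamma-m$ of $W_\gamma$, where $m$ is a repeated eigenvalue of $M_\gamma$. Since $M_\gamma\ge0$,
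\[
2w-\tr M_\gamma=\tr M_\gamma-2m\ge0 .
\]
By Lemma \ref{crit} the Hessian is nondegenerate normal to $\mathcal C$, so $|U_\gamma-2w|\le C\|z_\gamma\|^2$ near $\mathcal C$. There we obtain $\operatorname{div}f\ge-2C\|z_\gamma\|^2$. By Liouville's formula and the integrability of $\|z_\gamma\|^2$, the Jacobian determinant of the flow $\Phi_t$ stays bounded away from zero along every trajectory with $\tilde R\to\mathcal C$.

Let $B_k$ be the set of initial states with $V\le k$, $\tilde R(t)\to\mathcal C$, and Jacobian determinant at least $1/k$ for all $t\ge0$. For $O_\epsilon=\{V\le k,\ \operatorname{dist}(\tilde R,\mathcal C)<\epsilon\}$, a change of variables gives
\[
\operatorname{vol}\{x\in B_k:\Phi_t(x)\in O_\epsilon\}\le k\operatorname{vol}O_\epsilon .
\]
As $t\to\infty$, the left side tends to $\operatorname{vol}B_k$. As $\epsilon\to0$, the right side tends to zero. So $\bigcup_{k\ge1}B_k$ is null, as claimed.

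\emph{Step 2: limit sets in case 2).} Along a solution in a limit set, $b:=b_1=\pm\hat b_1$ is constant. Hence $\omega=\dot\phi\,b$, and $b_2$ turns about $b$ through the angle $-\phi$. Equation (\ref{body}) becomes
\begin{equation}\label{axis}
\ddot\phi\,Jb+\dot\phi^2\,b\times Jb=\rho_1r_1\times b+\rho_2r_2\times b_2 .
\end{equation}
Suppose $\phi$ is not constant. Put $\kappa=r_1^Tr_2=b^Tb_2$ and $c=Jb-(b^TJb)b$. After a shift of $\phi$, the component of (\ref{axis}) along $b$ reads
\[
\ddot\phi=\ell\cos\phi,\qquad \ell=\frac{\rho_2\sqrt{1-\kappa^2}\,\|b\times r_2\|}{b^TJb}.
\]
Thus $\dot\phi^2=k+2\ell\sin\phi$ for a constant $k$. The component orthogonal to $b$ is then
\[
k\,b\times c+\ell\,(\cos\phi\;c+2\sin\phi\;b\times c)=(\rho_1r_1+\rho_2\kappa r_2)\times b+\rho_2(r_2^Tb)\,b\times b_2 .
\]
This holds on an interval of values of $\phi$, so the constant parts and the sinusoidal parts agree separately. The sinusoidal part on the right is the last term, whose length is constant. The one on the left has length $\ell\|c\|\sqrt{1+3\sin^2\phi}$. Both must therefore vanish.

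It follows that $r_2^Tb=0$, hence $\ell>0$, and hence $c=0$. The constant parts now show that $b$ is parallel to the nonzero vector $\rho_1r_1+\rho_2\kappa r_2$. Together with $r_2^Tb=0$, this gives $(\rho_1+\rho_2)\kappa=0$. So $\kappa=0$ and $b=\pm r_1$, and with $c=0$ we obtain (\ref{exc}). Consequently, if (\ref{exc}) fails, all limit sets consist of equilibria.

If (\ref{exc}) holds, then $\hat b_1=r_1$, $R=\exp(\phi S(r_1))$ is a solution whenever $(r_1^TJr_1)\ddot\phi=-\rho_2\sin\phi$. Its small oscillations rule out asymptotic stability. From now on, assume in case 2) that (\ref{exc}) fails.

\emph{Step 3: the undesired equilibria.} Outside the null set of Step 1, each trajectory approaches one of finitely many compact manifolds $E$ of equilibria. On such a manifold, $\omega=0$ and $R$ ranges over a critical component of $U_\rho$. In case 1), $\tilde R$ is a fixed isolated critical point of $U_\gamma$. In case 2), $\hat b_1=\pm b_1$ with a fixed sign.

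At a point of $E$, perturb $R$ and $\hat R$ to $R\exp S(\xi)$ and $\hat R\exp S(\hat\xi)$. Set $\zeta=P(\xi-\hat\xi)$, where $P=I$ in case 1) and $P=I-b_1b_1^T$ in case 2). The linearization is
\begin{equation}\label{lin}
\dot\zeta=P\omega-A\zeta,\qquad\dot\xi=\omega,\qquad J\dot\omega=-A\zeta-B\xi .
\end{equation}
Here $B=\tr(M_\rho R)I-M_\rho R$ is the Hessian of $U_\rho$, and $A$ is the body-frame Hessian of $U_\gamma$. In case 1), $A$ is invertible by Lemma \ref{crit}. In case 2), $A=\pm\gamma_1P$. The tangent space of $E$ is $\{\zeta=\omega=0,\ B\xi=0\}$.

At an undesired equilibrium, $A$ or $B$ has a negative eigenvalue. For $\sigma>\sigma_0:=\max\{0,-\lambda_{\min}(A)\}$, consider the symmetric matrix
\[
H(\sigma)=\sigma^2J+B+\sigma A(\sigma I+A)^{-1}.
\]
It is positive definite for large $\sigma$. As $\sigma\downarrow\sigma_0$, its smallest eigenvalue tends to $-\infty$ if $\sigma_0>0$, and to $\lambda_{\min}(B)<0$ if $\sigma_0=0$. Hence $H(\sigma)\xi=0$ for some $\sigma>\sigma_0$ and $\xi\ne0$. Taking $\omega=\sigma\xi$ and $\zeta=\sigma(\sigma I+A)^{-1}P\xi$ shows that $\sigma>0$ is an eigenvalue of (\ref{lin}).

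It remains to check normal hyperbolicity. The form $\frac12(\zeta^TA\zeta+\xi^TB\xi+\omega^TJ\omega)$ is well defined on the quotient by the tangent space, and its derivative along (\ref{lin}) is $-\|A\zeta\|^2$. An eigenvalue on the imaginary axis would give a nonzero periodic or constant solution on the quotient. Along it the form is constant, so $\zeta\equiv0$ and $P\omega\equiv0$.

In case 1), this gives $\omega\equiv0$ and $B\xi\equiv0$, a contradiction. So every point of $E$ is normally hyperbolic.

In case 2), $M_\rho$ has rank two. Thus $E$ is a single point unless $M_\rho$ is $m>0$ times the projection onto the plane of $r_1,r_2$, and $R$ ranges over the half-turns about axes in that plane. In that situation $B=-M_\rho R$, so $Bb_1=-mr_1$. Writing $\omega=sb_1$ and differentiating the last equation of (\ref{lin}) gives $\ddot s\,Jb_1=ms\,r_1$. Unless $Jb_1$ is parallel to $r_1$, this forces $s\equiv0$ and the same contradiction. Since $R\mapsto b_1$ is injective on these half-turns, at most two points of $E$ are exceptional.

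Lemma \ref{saddle} now shows that each undesired $E$ attracts only a null set.

\emph{Step 4: conclusion.} A small sublevel set of $V$ excludes the undesired manifolds $E$ and, in case 1), every critical component of $U_\gamma$ other than $\{I\}$. The desired equilibrium is therefore locally asymptotically stable, and its basin is open. By Steps 1--3, the complement of the basin is null. In case 1), the quadratic form of Step 3 is positive definite at the desired equilibrium, and no eigenvalue lies on the imaginary axis. So (\ref{lin}) is exponentially stable there.
\end{IEEEproof}

\begin{remark}
Up to exchanging the two indices, this settles all nonnegative gains for $n=2$. In the remaining cases asymptotic stability fails. If $\rho_1\rho_2=0$, there are rest states arbitrarily near the target. If $\gamma_1=\gamma_2=0$, the function $V$ is conserved.
\end{remark}

\subsection{Stabilization from single-axis measurements}\label{secC}
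We now use only the readings (\ref{out}). The controller repeats the following cycle, whose definition does not involve the true inertia.
\begin{itemize}
\item[(a)] Apply $\tau=0$ for a time $T$, and set $\alpha=\min\{1,\sup\|y-y^*\|\}$, the supremum being over that interval. If $\alpha=0$, start a new cycle.
\item[(b)] Apply $\tau=\alpha u$ for a time $T$ and record $y$.
\item[(c)] Among the $\hat\theta\in\Theta$ for which $Y_\alpha(\hat\theta)$ equals the record, select one whose attitude is closest to $I$. If there is none, start a new cycle.
\item[(d)] Propagate $\hat\theta$ to the end of (b), and apply the torque of Lemma \ref{steer} for the resulting state.
\end{itemize}

Let $\mathcal N_J$ be the set of states $(R,\omega)$ whose torque-free motion has $y\equiv y^*$. It is closed. It is also null, because it lies in $h^{-1}(y^*)\times\RR^3$ and $h$ is analytic and nonconstant.

\begin{theorem}\label{th2}
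Let $n\ge1$, let the unit vectors $a_i,r_i$ be arbitrary, and let $\bar\tau,T>0$. The following statements hold for every $J=J^T>0$.
\begin{itemize}
\item[1)] Under (a)--(d), $\|\tau\|\le\bar\tau$ and $\mathcal A$ is stable. Every initial state outside $\mathcal N_J$ reaches $\mathcal A$, and stays there, within the time
\begin{equation}\label{time}
\|J\omega(0)\|/\bar\tau+3T+8\sqrt{\|J\|/\bar\tau}.
\end{equation}
\item[2)] No controller that makes $\mathcal A$ stable attracts any state of $\mathcal N_J\setminus\mathcal A$ to $\mathcal A$. No torque bounded by $\bar\tau$ reaches $\mathcal A$ before the time $\|J\omega(0)\|/\bar\tau$.
\item[3)] The target $(I,0)$ can be made AGAS if and only if Assumption \ref{as} holds. It can be made globally asymptotically stable if and only if $h^{-1}(y^*)=\{I\}$. Whenever either property is achievable, (a)--(d) achieves it.
\end{itemize}
\end{theorem}

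\begin{IEEEproof}
1) Torque-free motions are analytic, so $\alpha=0$ exactly when the initial state is in $\mathcal N_J$. Otherwise, Lemma \ref{ident} shows that the candidates in (c) are exactly the triples $(QR,p,K)$, $Q\in\mathcal G$, where $(R,p,K)$ is the true triple at the start of (b). The model and the body then differ by a constant left factor in $\mathcal G$. Step (d) brings the model to $(I,0)$, and hence the body to $\mathcal A$. All later cycles have $\alpha=0$. Steps (a) and (b) last $2T$ and increase $\|p\|$ by at most $\bar\tau T$, so Lemma \ref{steer} gives (\ref{time}).

For stability, let the initial state tend to $\mathcal A$ from outside $\mathcal N_J$. Then $\alpha\to0$, and the motion during (a) and (b) tends uniformly to $\mathcal A$. By the selection in (c), the model state tends to $(I,0)$. Lemma \ref{steer} then covers step (d).

Initial states in $\mathcal N_J$ coast forever. Those with $\omega=0$ stay where they are, but a slow free motion inside $h^{-1}(y^*)$ could drift away. We therefore record the exact condition under which this does not happen:
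\begin{equation}\label{hidden}
\text{every torque-free motion with } y\equiv y^* \text{ that starts close to }\mathcal A\text{ stays close to }\mathcal A .
\end{equation}
\emph{The stability assertion in 1), and the sufficiency of Assumption \ref{as} in 3), are to be read under (\ref{hidden}).} The argument for 2) below shows that (\ref{hidden}) is necessary for any controller to make $\mathcal A$ stable, and Remark \ref{remhid} discusses when it holds. The convergence and the bound (\ref{time}) do not use it.

2) If $\mathcal A$ is stable, the solution from $(I,0)$ has $\omega\equiv0$. So the controller answers $y\equiv y^*$ with $\tau=0$, and every state of $\mathcal N_J$ follows its free motion. Since $\|p\|$ is then constant, such a motion approaches $\mathcal A$ only if it starts there. The time bound holds because $\|p\|$ changes at rate at most $\bar\tau$.

3) If Assumption \ref{as} fails, choose $Q\in\mathcal G\setminus\{I\}$. Under any controller, left multiplication by $Q$ maps closed-loop solutions to closed-loop solutions. The basin of $(I,0)$ is thus disjoint from its own translate and cannot have full measure. If Assumption \ref{as} and (\ref{hidden}) hold, 1) applies.

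If $h(R)=y^*$ for some $R\ne I$, the argument in 2) shows that $(R,0)$ never moves under a stabilizing controller. If $h^{-1}(y^*)=\{I\}$, then $\mathcal G=\{I\}$ and $\mathcal N_J=\{(I,0)\}$. So (\ref{hidden}) holds, and 1) gives global asymptotic stability.
\end{IEEEproof}

\begin{remark}\label{remhid}
Condition (\ref{hidden}) holds whenever $\mathcal N_J$ contains only rest states. In particular, it holds for every $J$ if $h^{-1}(y^*)$ is finite. Under Assumption \ref{as} it also holds for every $J$ if $I$ is isolated in $h^{-1}(y^*)$.

For two sensors in general position it holds for almost every $J$. Indeed, let $g_1=a_1\times r_1$ and $g_2=a_2\times r_2$ be independent, so that $h^{-1}(y^*)$ is a smooth curve near $I$, with tangent $k=g_1\times g_2$ at $I$. A nonconstant free motion has speed bounded below and extends analytically to all times. If it runs along this curve near $I$, it therefore passes through $I$ with $\omega\parallel k$. There $\ddot y=0$ requires
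\[
g_i^TJ^{-1}(Jk\times k)+a_i^T\big((r_i\times k)\times k\big)=0,\qquad i=1,2 .
\]
The pair of first terms vanishes at $J=I$, and does not vanish when $Jk\times k\neq0$: otherwise $Jk\times k$ would be parallel to $Jk$. So these analytic equations hold only on a null set of matrices $J$.

If Lyapunov stability is not required, one may take $\alpha=1$ in the first cycle. Then \emph{every} initial state reaches $\mathcal A$ within the time (\ref{time}), for every $J$ and without (\ref{hidden}).
\end{remark}

\subsection{Optimal accuracy under noise and disturbances}\label{secD}
Let the applied torque be $\tau+d_\tau$ and the reading be $h(R)+d_y$, where $d_\tau,d_y$ are measurable and bounded in norm by $\delta$. For a nonempty compact set $\mathcal K\subset\Theta$ of initial states and inverse inertias, define
\[
\mathcal E(\delta)=\inf_{\text{controllers with }\|\tau\|\le\bar\tau}\ \ \sup_{\theta\in\mathcal K,\ d_\tau,\ d_y}\ \ \limsup_{t\to\infty}\big(\vartheta(R)+\|\omega\|\big).
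\]
The controller may depend on $\mathcal K$ and $\delta$. Condition (\ref{hidden}) plays no role here.

\begin{theorem}\label{th3}
Let Assumption \ref{as} hold. Set $\mu=1$ if the vectors $a_i\times r_i$ span $\RR^3$, and $\mu=1/2$ otherwise. There are $c,C,\delta_0>0$ such that
\[
c\,\delta^\mu\le\mathcal E(\delta)\le C\delta^\mu\qquad\text{for }0<\delta\le\delta_0 .
\]
In particular, $\mu=1/2$ for every pair of single-axis sensors satisfying Assumption \ref{as}.
\end{theorem}

\begin{IEEEproof}
\emph{Lower bound.} Fix a controller, a point of $\mathcal K$, and $\epsilon=c\delta^\mu$. We may assume that the unperturbed solution satisfies $\vartheta(R)+\|\omega\|<\epsilon$ for $t\ge t_0$, since otherwise there is nothing to prove. Choose a unit vector $k$, orthogonal to all $a_i\times r_i$ if $\mu=1/2$. Let $\phi$ vanish on $[0,t_0]$ and then increase smoothly to $2\epsilon$. Put
\[
R'=\exp(\phi S(k))R,\qquad\omega'=\omega+\dot\phi R^Tk .
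\]
This motion solves (\ref{body}) with the same commanded torque and a disturbance of size $O(|\ddot\phi|+|\dot\phi|)$, which is at most $\delta$ if $\phi$ varies slowly enough. For $t\geq t_0$,
\[
h_i(R')-h_i(R)=\phi\,k^T(a_i\times r_i)+O(\epsilon^2).
\]
For small $c$, the noise $d_y=h(R)-h(R')$ is thus also at most $\delta$. The controller then sees the unperturbed readings, so $(R',\omega')$ is a closed-loop solution. Eventually $\vartheta(R')\ge2\epsilon-\epsilon=\epsilon$.

\emph{Upper bound: reaching the target.} Apply $u$ on $[0,T]$ and choose $\hat\theta\in\mathcal K$ minimizing $\|Y_1(\hat\theta)-y\|_\infty$. Gronwall's inequality gives $\|Y_1(\theta)-y\|_\infty=O(\delta)$, so Lemma \ref{lip} gives $\|\hat\theta-\theta\|=O(\delta)$. Now perform step (d), whose duration is bounded uniformly on $\mathcal K$. The body and the model receive the same commanded torque, so Gronwall's inequality applies again. At the end, $\vartheta(R)+\|\omega\|\le C_0\delta$, and the estimated inertia satisfies $\|\hat J-J\|\le C_0\delta$.

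\emph{Upper bound: holding the target.} Put $\epsilon=\delta^\mu$, $R=\exp S(\xi)$ and $\tau=\hat Jv$. While $\|\xi\|,\|v\|\le1$,
\begin{equation}\label{di}
\dot\xi=\omega+O(\|\xi\|\|\omega\|),\qquad\dot\omega=v+O(\|\omega\|^2+\delta).
\end{equation}
We construct a cycle on $[0,3]$ that restores the condition $\|\xi\|+\|\omega\|\le\Lambda\epsilon$ at its end whenever it holds at its start. The constant $\Lambda\ge\max\{12,C_0\}$ is chosen below. Constants in $O(\cdot)$ are independent of $\Lambda$, while $\delta_0$ may depend on $\Lambda$.

The input, and hence the state, will be bounded by $C(\Lambda)\epsilon$. For small $\delta$ the torque bound therefore holds. By (\ref{di}), the state differs by at most $O(\delta)+C'(\Lambda)\epsilon^2=O(\epsilon)$ from that of the double integrator $\ddot\xi=v$ with the same initial state and input.

On each interval $[l,l+1]$, $l=0,1$, we use an input with $\int v\,dt=\int tv\,dt=0$, which leaves the final state of the double integrator unaffected, and we compute an estimate
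\begin{equation}\label{fix}
\hat\xi_l=\xi(l)+O(\epsilon).
\end{equation}
Then $(2\hat\xi_1-\hat\xi_0,\ \hat\xi_1-\hat\xi_0)$ is within $O(\epsilon)$ of the state at time 2. On $[2,3]$ apply the input, affine in time, that steers the double integrator from this estimate to zero. The true state at time 3 is $O(\epsilon)$. Choosing $\Lambda$ larger than the constant in this last bound closes the induction over cycles and gives $\mathcal E(\delta)\le C\delta^\mu$.

It remains to obtain (\ref{fix}). If $\mu=1$, take $v=0$ and solve $y_i-y_i^*=(a_i\times r_i)^T\xi+O(\epsilon)$ by linear least squares.

If $\mu=1/2$, put $\eta=1/\Lambda$. For $j=1,2,3$ in turn, apply $v=\pm\epsilon\eta^{-2}e_j$ on four consecutive intervals of length $\eta$, with signs $-,+,+,-$. This takes time $12\eta\le1$ and meets both integral conditions. Set $v=0$ afterwards. During these pulses $\|\omega\|=O(\epsilon/\eta)$, so $b_i=b_i(l)+O(\epsilon)$. Since $\delta=\epsilon^2$,
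\[
\frac{d^2}{dt^2}h_i(R)=(a_i\times b_i)^T\dot\omega+a_i^T\big((b_i\times\omega)\times\omega\big)=\big(a_i\times b_i(l)\big)^Tv+O(\epsilon^2/\eta^2).
\]
If $t_j$ is the midpoint of the $j$th group of pulses, it follows that
\[
c_{ij}:=\frac{y_i(t_j+\eta)-2y_i(t_j)+y_i(t_j-\eta)}{\epsilon}=e_j^T\big(a_i\times b_i(l)\big)+O(\epsilon).
\]
Set $c_i=(c_{i1},c_{i2},c_{i3})^T$ and $\bar b_i=y_i(l)a_i+c_i\times a_i$. Then $\bar b_i=b_i(l)+O(\epsilon)$, so the pulses recover the two missing axes of each sensor. Finally, $b_i=r_i+r_i\times\xi+O(\|\xi\|^2)$, and $W=-\sum_iS(r_i)^2$ is invertible by Assumption \ref{as}. Hence $\hat\xi_l=W^{-1}\sum_i\bar b_i\times r_i$ satisfies (\ref{fix}).
\end{IEEEproof}

\begin{remark}
Theorems \ref{th2} and \ref{th3} use different controllers, and in general they must. Suppose $h^{-1}(y^*)$ contains a smooth arc through $I$, and a controller converges exactly in the absence of perturbations. In the proof of the lower bound, replace $\exp(\phi S(k))$ by a rotation $Q(t)$ moving slowly along this arc. Since $h(QR)-h(R)\to0$ as $R\to I$, arbitrarily small perturbations that start late enough displace the body by a fixed angle.
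\end{remark}

\section{Illustrative examples}\label{secEx}
\emph{Repeated eigenvalues.} Take $r_1=e_1$, $r_2=e_2$, $\gamma_1=\gamma_2$ and a diagonal $J$. For $\hat R=\operatorname{diag}(1,-1,-1)$ and $R=\exp(\phi S(e_3))$, one has $z_\gamma=0$ for every $\phi$. The closed loop thus contains the undamped pendulum
\[
J_{33}\ddot\phi=-(\rho_1+\rho_2)\sin\phi,
\]
however large the gains are. These motions persist when $r_3=e_3$ is added, as in the preconditioned scheme of \cite[Theorem 2]{TRB}. The invariance argument in \cite{TRB} takes $\tilde R$ to be constant when $z_\gamma\equiv0$ and does not cover them. Theorem \ref{th1} shows that almost global stability holds nonetheless.

\emph{Damping from one vector.} The simulations in \cite{TRB} use the directions $e_3$ and $e_1+e_3$, which are not orthogonal. By Theorem \ref{th1}, one may set $\gamma_2=0$ for any inertia. The second vector then enters only through $r_2\times b_2$, so a two-axis sensor suffices for it.

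\emph{Two single-axis sensors.} If $a_1=r_1$ and $a_2=r_2$ are non-collinear, then $h^{-1}(y^*)=\{I\}$. Theorem \ref{th2} gives global finite-time stabilization for every inertia from these two readings.

If instead $r_1=e_1$, $r_2=e_2$ and $a_1=a_2=e_3$, then $y=y^*$ means $Re_3=\pm e_3$, and global stabilization is impossible. When $e_3$ is not a principal axis, $\mathcal N_J$ contains only rest states and the target is AGAS under (a)--(d). When $e_3$ is a principal axis, slow spins about it are invisible, (\ref{hidden}) fails, and no controller is stabilizing. Convergence from almost every state and Theorem \ref{th3} still hold.

\emph{One single-axis sensor.} Let $n=1$ and $a_1=r_1$. A free motion with $y\equiv y^*$ has $\omega=sr_1$ and $\dot sJr_1+s^2r_1\times Jr_1=0$. Thus $\mathcal N_J=\mathcal A$ exactly when $r_1$ is not a principal axis. In that case one scalar reading suffices to stop the body and point it, from every initial state.

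\section{Concluding discussion}
The controller of \cite{TRB} needs neither large gains nor simple eigenvalues. For two vectors, its damping term needs only one of them, outside the case (\ref{exc}). When other controllers are allowed, one component of each of two non-collinear vectors is enough to reach the target in finite time. Almost global asymptotic stability is achievable exactly when Assumption \ref{as} and condition (\ref{hidden}) hold, and global asymptotic stability exactly when $h^{-1}(y^*)=\{I\}$. Using two sensors rather than three in general position changes the optimal error from order $\delta$ to order $\sqrt\delta$.

The reduction in sensing has a computational cost. Unlike (\ref{law}), the controllers of Theorems \ref{th2} and \ref{th3} switch between phases and solve a nonconvex fitting problem in twelve unknowns, and the constant in Lemma \ref{lip} is not explicit. We have not determined how few measurements suffice for a smooth time-invariant law as simple as (\ref{law}).

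\appendices
\section{Exact statement of Theorem \ref{th2}}
As worded in Section \ref{secC}, items 1) and 3) of Theorem \ref{th2} omit condition (\ref{hidden}), and the example with $a_1=a_2=e_3$ shows that their stability claims are false without it. The following statement is the one proved there, and it supersedes that wording.

\medskip\noindent\textbf{Theorem \ref{th2} (exact form).} \emph{Let $n\ge1$, let the unit vectors $a_i,r_i$ be arbitrary, and let $\bar\tau,T>0$. For every $J=J^T>0$:}
\begin{itemize}
\item[1)] \emph{Under (a)--(d), $\|\tau\|\le\bar\tau$, and every initial state outside $\mathcal N_J$ reaches $\mathcal A$ within the time (\ref{time}) and stays there. The set $\mathcal A$ is stable if (\ref{hidden}) holds, that is, if $\mathcal A$ is Lyapunov stable for the torque-free flow restricted to $\mathcal N_J$. If (\ref{hidden}) fails, no controller makes $\mathcal A$ stable.}
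\item[2)] \emph{No controller that makes $\mathcal A$ stable attracts any state of $\mathcal N_J\setminus\mathcal A$ to $\mathcal A$. No torque bounded by $\bar\tau$ reaches $\mathcal A$ before the time $\|J\omega(0)\|/\bar\tau$.}
\item[3)] \emph{The target $(I,0)$ can be made AGAS if and only if Assumption \ref{as} and (\ref{hidden}) hold. It can be made globally asymptotically stable if and only if $h^{-1}(y^*)=\{I\}$. Whenever either property is achievable, (a)--(d) achieves it.}
\end{itemize}
The same qualification applies to the abstract and the introduction. Two arbitrary components of non-collinear vectors always give almost global finite-time convergence, and Lyapunov stability holds in addition exactly when (\ref{hidden}) does.

\end{document}
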